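# Uniformly continuous nonlinear expectations are BSDEs up to scale and clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider time-consistent nonlinear expectations on a Brownian filtration whose continuity in probability and strict monotonicity are uniform on bounded sets. On each bounded range of outcomes, every such expectation is the unique solution of a backward stochastic differential equation, once outcomes are measured in a suitable adapted scale and time by a suitable clock. It is also minimal among continuous supersolutions. We assume no domination, Lipschitz or growth estimate, and no translation invariance, convexity or stationarity. For this class, the result answers the representation question of Coquet, Hu, Mémin and Peng.

## 1. Introduction

Let the information be generated by a Brownian motion $W$. Let $\mathcal E_t:L^\infty\to L^\infty_t$, $t\in[0,T]$, be monotone, local and time-consistent operators that leave $\mathcal F_t$-measurable variables unchanged. The main examples of such *nonlinear expectations* are Peng's $g$-expectations, defined by backward stochastic differential equations (BSDEs). Drapeau, Heyne and Kupper [7] extended this construction far beyond Lipschitz generators by means of minimal supersolutions. Conversely, Coquet, Hu, Mémin and Peng [5] asked whether every sufficiently regular nonlinear expectation comes from a BSDE; see also [13, 14].

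If regularity is understood topologically, the literal answer is no. For a singular increasing homeomorphism $f$, the processes $f(E[f^{-1}(\xi)\mid\mathcal F_t])$ need not be semimartingales. We show that a change of scale and of clock is all that is missing. Our only assumption is that, for uniformly bounded $\xi^n\le\eta^n$,
$$
\mathcal E_0[\eta^n]-\mathcal E_0[\xi^n]\to0\quad\Longleftrightarrow\quad \eta^n-\xi^n\to0\ \text{ in probability}.\tag{1.1}
$$
For each $M$ we construct an adapted family of increasing functions $u_t$, an increasing process $C$ and a generator $g$ with the following property. For every $|\xi|\le M$, the process $Y_t=\mathcal E_t[\xi]$ is the unique solution of
$$
u_t(Y_t)=\xi+\int_t^Tg_s(Y_s,Z_s)\,dC_s-\int_t^TZ_s\,dW_s.\tag{1.2}
$$

The first contribution is a natural scale. Let $v_t(y)$ be the largest conditional mean of a claim whose nonlinear value is $y$. Then $v_t(\mathcal E_t[\xi])$ is a supermartingale for every $\xi$. This is the structure that a positive generator provides in [7], and the Doob–Meyer decomposition yields a control and an increasing process. However, the increasing processes may contain local times, which no single clock dominates.

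The second contribution is the removal of these terms. Although $\mathcal E$ has no translation invariance, (1.1) implies that a martingale and its small translates have comparable drifts. Averaging over translates produces a drift that has a generator. We pay a small multiple of it as a running reward in the problem defining $v$, which changes the scale very little and reduces the unexplained drift. Infinitely many such steps remove that drift for all claims at once.

Earlier representation theorems keep the original scale and impose quantitative conditions. The result of [5] assumes translation invariance and domination by a Lipschitz $g$-expectation; Cohen [4] treats general filtrations. Peng [13] replaces both assumptions by domination through the generator $\mu(|y|+|z|)$, and Zheng and Li [16] allow a uniformly continuous dependence on $z$. Hu, Ma, Peng and Yao [11] and Zheng [15] cover quadratic cases with independent increments. Delbaen, Peng and Rosazza Gianin [6] treat the convex, translation invariant case by duality, and Ferrari, Laeven, Rosazza Gianin and Zullino [9] give characterizations through acceptance sets. These results provide regularity of the generator that is not claimed here.

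Several ideas are borrowed. Changes of scale normalize aggregators in Duffie and Epstein [8] and remove local times in Le Gall [12]. The function $v$ is the value of a problem of quantile hedging type, as in Föllmer and Leukert [10] and Bouchard, Elie and Touzi [2]. The estimate (4.4) is of the kind used by Barlow and Protter [1].

The result has two limits. The scale depends on $M$. The proof also uses the uniformity in (1.1), and we do not settle whether pointwise continuity and strict monotonicity suffice.

Section 2 fixes notation. Section 3 contains the definitions and the structural estimates. The main theorem is stated and proved in Section 4.

## 2. Setting and notation

Fix $T>0$. Let $(\mathcal F_t)$ be the augmented filtration of a $d$-dimensional Brownian motion $W$, and write $E_\sigma=E[\,\cdot\mid\mathcal F_\sigma]$. All martingales are continuous stochastic integrals, optional processes are predictable, and $\mathcal F_{\sigma-}=\mathcal F_\sigma$ for every stopping time.

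For a compact interval $J=[J^-,J^+]$, let $\mathcal X_\sigma(J)$ be the set of $\mathcal F_\sigma$-measurable variables with values in $J$. We write $J'\Subset J$ if $J'$ is a compact interval in the interior of $J$. A *modulus* is a continuous, concave, strictly increasing function $\varpi$ with $\varpi(0)=0$ and $\varpi(x)\ge x$.

Integrals from $\sigma$ to $\tau$ are over $(\sigma,\tau]$. We put $R_{\sigma,\tau}=R_\tau-R_\sigma$ and, given stopping times $(\tau_i)$, $\Delta_iR=R_{\tau_i,\tau_{i+1}}$. A càdlàg supermartingale with values in an interval of length $c$ has a decomposition $X=X_0-A+\int Z\,dW$ with
$$
E_\sigma[A_{\sigma,T}]\le c,\qquad E_\sigma[A_{\sigma,T}^2]\le2c^2,\qquad E_\sigma\int_\sigma^T|Z|^2dt\le3c^2.\tag{2.1}
$$

## 3. Nonlinear expectations and their martingales

### 3.1. Definitions

A *nonlinear expectation* is a family $\mathcal E_t:L^\infty\to L_t^\infty$ such that:

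- **(Mon)** $\mathcal E_t[\xi]\le\mathcal E_t[\xi']$ if $\xi\le\xi'$.
- **(Pro)** $\mathcal E_t[\xi]=\xi$ if $\xi\in L_t^\infty$.
- **(Tc)** $\mathcal E_s[\mathcal E_t[\xi]]=\mathcal E_s[\xi]$ if $s\le t$.
- **(Loc)** $\mathcal E_t[\xi]=\mathcal E_t[\xi']$ on $B$ if $\xi=\xi'$ on $B\in\mathcal F_t$.

It fulfills **(Uni)** if (1.1) holds for all uniformly bounded sequences $\xi^n\le\eta^n$. This condition is unchanged if $P$ is replaced by an equivalent measure, or if outcomes are relabelled by an increasing homeomorphism. It follows from the domination conditions of [5, 13] by Girsanov's theorem and Hölder's inequality.

A *scale* on $J$ is an adapted family of continuous functions $u_t:J\to\mathbb R$, càdlàg in $t$ for the uniform norm, such that $u_t$ and $u_{t-}$ are strictly increasing and $u_T(y)=y$. A *clock* is an adapted càdlàg increasing process $C$ with $dt=\lambda_t\,dC_t$ for some density $\lambda$. A *generator* is a real function $g_t(y,z)$, progressive in $(\omega,t)$ and jointly measurable, that does not depend on $z$ on $\{\lambda=0\}$. Thus $\int g(Y,Z)\,dC$ depends only on the $P\otimes dt$-class of $Z$.

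Let $Y$ be adapted, càdlàg and $J$-valued. Let $Z$ be progressive, with $\int_0^T|Z|^2dt$ and $\int_0^T|g(Y,Z)|\,dC$ almost surely finite. The pair is a *solution* if (1.2) holds. Following [7], it is a *supersolution* if $Y_T\ge\xi$ and
$$
u_s(Y_s)-\int_s^tg(Y,Z)\,dC+\int_s^tZ\,dW\ge u_t(Y_t),\qquad s\le t.\tag{3.1}
$$

### 3.2. General properties

Fix $M>0$ and $I=[-M-1,M+1]$. From now on all claims take values in $I$. By (Uni), there is a modulus $\varpi$ such that, for $t=0$ and all $\xi\le\xi'$,
$$
\mathcal E_t[\xi']-\mathcal E_t[\xi]\le\varpi(E_t[\xi'-\xi]),\qquad E_t[\xi'-\xi]\le\varpi(\mathcal E_t[\xi']-\mathcal E_t[\xi]).\tag{3.2}
$$

**Lemma 3.1.** *Assume (Uni). There are moduli $\varpi_n$ and increasing stopping times $\theta_n$ in $[0,T]\cup\{\infty\}$, with $P[\theta_n=\infty]\to1$, such that (3.2) holds with $\varpi_n$ on $\{t<\theta_n\}$ for every dyadic $t$.*

*Proof.* For $\xi\le\xi'$, put $a_t=E_t[\xi'-\xi]$ and $b_t=\mathcal E_t[\xi']-\mathcal E_t[\xi]$. If $\sigma$ is a stopping time with finitely many values, (Loc) and (Tc) give $\mathcal E_0[\xi]=\mathcal E_0[\mathcal E_\sigma[\xi]]$. Applying (3.2) twice at time zero yields
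$$
E[b_\sigma]\le\varpi\circ\varpi(E[a_\sigma]),\qquad E[a_\sigma]\le\varpi\circ\varpi(E[b_\sigma]).\tag{3.3}
$$
Let $B_t(\varepsilon,\delta)$ be the essential union of the events $\{a_t\le\delta,\ b_t>\varepsilon\}$ over all ordered pairs. By (Loc), a single pair attains it.

Given finitely many dyadic times, paste these pairs at the first time $t$ at which $B_t$ occurs, and take $\xi=\xi'$ if there is none. Then (3.3) gives $\varepsilon P[\bigcup_tB_t(\varepsilon,\delta)]\le\varpi\circ\varpi(\delta)$. The bound extends to the union over all dyadic times, and it also holds with $a$ and $b$ exchanged.

Choose $\delta_{n,j}>0$, decreasing in $n$, with $\varpi\circ\varpi(\delta_{n,j})\le2^{-n}4^{-j}$. Let $\theta_n$ be the infimum of the dyadic times at which an event of either kind, with parameters $(2^{-j},\delta_{n,j})$ for some $j\ge1$, occurs. ∎

The following observations apply at any time $t$ and on any event of $\mathcal F_t$ where (3.2) holds. Comparing $\xi\wedge\xi'$ with $\xi\vee\xi'$ gives
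$$
|\mathcal E_t[\xi]-\mathcal E_t[\xi']|\le\varpi(E_t|\xi-\xi'|).\tag{3.4}
$$
Suppose that a family $(\xi^p)_{p\in[0,1]}$ satisfies $E_t|\xi^p-\xi^q|\le c|p-q|$ for all $\mathcal F_t$-measurable $p,q$. Then $p\mapsto\mathcal E_t[\xi^p]$ has a continuous version. By (Loc), every $\mathcal F_t$-measurable value between its endpoints is attained at an $\mathcal F_t$-measurable $p$.

Taking convex combinations with $I^\pm$, we can therefore *adjust* a claim $\xi$ to any value $y\in\mathcal X_t(I)$. This means finding $\xi'$ with $\mathcal E_t[\xi']=y$ such that $\xi'\ge\xi$ on $\{y\ge\mathcal E_t[\xi]\}$ and $\xi'\le\xi$ elsewhere. Define
$$
v_t(y)=\operatorname{ess\,sup}\{E_t[\xi]:\mathcal E_t[\xi]=y\},\qquad w_t(y)=\operatorname{ess\,inf}\{E_t[\xi]:\mathcal E_t[\xi]=y\}.
$$
Adjusting claims and using (3.2), we obtain for $a\le b$
$$
\varpi^{-1}(b-a)\le v_t(b)-v_t(a)\le\varpi(b-a),\tag{3.5}
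$$
and likewise for $w$. The sets in these definitions are directed, so (Tc) shows that $v_t(\mathcal E_t[\xi])$ is a supermartingale and $w_t(\mathcal E_t[\xi])$ is a submartingale.

**Lemma 3.2.** *Assume (Uni). Each process $Y_t=\mathcal E_t[\xi]$ has a continuous modification. With $\mathcal E_\sigma[\xi]:=Y_\sigma$, the four axioms hold at stopping times, and (3.2) holds with $\varpi_n$ on $\{\sigma<\theta_n\}$.*

*Proof.* The supermartingales $v_t(Y_t)$ and $v_t(y)$, $y$ rational, have one-sided limits along the dyadic times. Almost surely, (3.5) holds at all dyadic times with a single $\varpi_n$. Hence $Y$ has such limits too.

By (3.3), $\mathcal E_\sigma$ is continuous in $L^1$, uniformly over finite-valued $\sigma$. Therefore $Y_t=\mathcal E_t[Y_s]\to\mathcal E_t[Y_{t+}]=Y_{t+}$ as $s\downarrow t$, so there is a càdlàg modification. Approximating stopping times from above gives the assertions at stopping times.

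If $\sigma_m$ announces $\tau$, then on $\{\theta_n=\infty\}$
$$
|Y_{\sigma_m}-E_{\sigma_m}Y_\tau|\le\varpi_n\big(E_{\sigma_m}|Y_\tau-E_{\sigma_m}Y_\tau|\big)\to0 .
$$
Thus $Y_{\tau-}=Y_\tau$. ∎

### 3.3. Value functions

Until Section 4.4 we work under the following condition.

- **(Mod)** Inequalities (3.2) hold at all times with one modulus $\varpi$.

The letter $L$ denotes constants that depend only on $\varpi$ and on the intervals involved. Let $\mathcal M(J)$ be the set of $\mathcal E$-*martingales* $\mathcal E_\cdot[\xi]$, $\xi\in\mathcal X_T(J)$. It contains the constants in $J$. By (3.2), its elements are absorbed at $J^\pm$.

An *additive functional* $R$ on $\mathcal M(J)$ assigns to each $Y$ an adapted càdlàg increasing process $R(Y)$, starting at zero, subject to two conditions:

1. If $Y=Y'$ on $[\sigma,\tau]$ on an event of $\mathcal F_\sigma$, then $R(Y)$ and $R(Y')$ have the same increments there.
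2. $\|R\|_J:=\sup_{Y,\sigma}\|E_\sigma R_{\sigma,T}(Y)\|_\infty<\infty$.

For a bounded random function $f$, continuous on $J$, consider the *value function*
$$
U_t(y)=\operatorname{ess\,sup}\{E_t[f(Y_T)+R_{t,T}(Y)]:Y\in\mathcal M(J),\ Y_t=y\}.
$$

**Lemma 3.3.**

1. *$U$ has a version that is càdlàg in $t$, locally uniformly in the interior of $J$. For every $Y\in\mathcal M(J)$, the process $U(Y)+R(Y)$ is a càdlàg supermartingale.*
2. *Let $J'\Subset J$, $t<T$ and $a\le b$ in $J'$. Put $d=w_t(b)-w_t(a)$. There are $p,q\in[d/L,Ld]$ such that*
$$
p\,\big(U_t(J^+)-U_t(a)\big)\le U_t(b)-U_t(a)\le q\,\big(U_t(b)-U_t(J^-)\big).\tag{3.6}
$$

*Proof.* *Step 1. Regular versions.* The supermartingale property follows from (Tc) and directedness. Suppose that the $U_t$, $t<T$, are locally equicontinuous in the interior of $J$.

If $Y_t=Y'_t$, then $E_t[U_s(Y_s)-U_s(Y'_s)]\to0$ as $s\downarrow t$. Indeed, the two martingales either start in the interior or are both constant. Hence
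$$
\lim_{s\downarrow t}E_tU_s(Y_s)\ge E_t[f(Y'_T)+R_{t,T}(Y')].
$$
Taking the supremum over $Y'$ shows that $U(Y)+R(Y)$ is right-continuous in expectation. Choose càdlàg modifications for rational $y$ and for $y=J^\pm$, and extend by equicontinuity. This proves (1) under the extra assumption. By (3.5), it applies to $v$ and $-w$.

*Step 2. Lotteries.* Let $a\le y\le b$ be in $\mathcal X_t(J)$, and work on $\{a<b\}$. Take $Y^0,Y^1\in\mathcal M(J)$ with values $a,b$ at time $t$.

For $s>t$, let $\Phi$ be uniformly distributed, $\mathcal F_s$-measurable and independent of $\mathcal F_t$. There is an $\mathcal F_t$-measurable $p_s$ such that the claim
$$
Y^1_T1_{\{\Phi\le p_s\}}+Y^0_T1_{\{\Phi>p_s\}}
$$
has value $y$ at time $t$. From time $s$ on, its martingale coincides with $Y^1$ or $Y^0$. As $s\downarrow t$, with errors tending to zero in probability,
$$
v_t(y)\ge p_sv_t(b)+(1-p_s)v_t(a)-o(1),
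$$
and the reverse inequality holds for $w$. So $p_s$ is asymptotically in the interval
$$
\left[\frac{w_t(y)-w_t(a)}{w_t(b)-w_t(a)},\ \frac{v_t(y)-v_t(a)}{v_t(b)-v_t(a)}\right],
$$
which is therefore nonempty. Put $\mathcal R^j=E_t[f(Y^j_T)+R_{t,T}(Y^j)]$. Since $R$ is increasing and right-continuous, $U_t(y)\ge p_s\mathcal R^1+(1-p_s)\mathcal R^0-o(1)$. Optimizing over $Y^0$ and $Y^1$ gives
$$
U_t(y)\ge pU_t(b)+(1-p)U_t(a)
$$
for some $p$ in the displayed interval.

*Step 3. Slopes.* Apply Step 2 to the triples $(a,b,J^+)$ and $(J^-,a,b)$. Writing $d'=v_t(b)-v_t(a)$, we get (3.6) with
$$
\frac{d}{w_t(J^+)-w_t(a)}\le p\le\frac{d'}{v_t(J^+)-v_t(a)},\qquad \frac{d'}{v_t(b)-v_t(J^-)}\le q\le\frac{d}{w_t(b)-w_t(J^-)}.
$$
By (3.5), all denominators lie in $[1/L,L]$. Thus $d'$, $p$ and $q$ are comparable to $d$. This gives the equicontinuity needed in Step 1. By right-continuity, (3.6) then holds simultaneously for all $t<T$. ∎

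Fix intervals $[-M,M]=J_0\Subset J_1\Subset\dots\Subset J_6\Subset I$. We take $J_5$ so close to $I$ that
$$
\varpi(|J_5^\pm-I^\pm|)\le\tfrac12\operatorname{dist}(J_4,\partial I).\tag{3.7}
$$
Put $\varepsilon_0=\frac12\varpi^{-1}(\operatorname{dist}(J_6,\partial I))$. For an additive functional $G$ on $\mathcal M(I)$, let $u^G\ge v$ be the value function with running reward $G$ and $f(y)=y$. We call $u=u^G$ a *natural scale* if $u\le v+\varepsilon_0$. In that case (3.5) and (3.6) give
$$
\tfrac1L\big(w_t(b)-w_t(a)\big)\le u_t(b)-u_t(a)\le L\big(w_t(b)-w_t(a)\big),\qquad a\le b\text{ in }J_6,\tag{3.8}
$$
with $L$ independent of $G$. In particular, $u$ is a scale on $J_6$. For $Y\in\mathcal M(I)$ we write
$$
X=u(Y)=X_0-A(Y)+\int Z\,dW,\qquad A=G+K.
$$
Both $A$ and the *residual* $K$ are additive functionals, of norm at most $2|I|$.

### 3.4. Broken martingales

A *broken martingale* $\mathbf Y$ in $J$ consists of stopping times $\tau_0\le\dots\le\tau_n$ and claims $\eta_i\in\mathcal X_{\tau_i}(J)$, with $\eta_{i+1}=\eta_i$ on $\{\tau_{i+1}=\tau_i\}$. Its *pieces* are the martingales $Y^i=\mathcal E_\cdot[\eta_{i+1}]$ on $[\tau_i,\tau_{i+1}]$. At time $\tau_i$ it is *pushed* from $\eta_i$ to $Y^i_{\tau_i}$. With $\mathbb E=E_{\tau_0}$, put
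$$
\Pi^\pm=\mathbb E\sum_i\big(w_{\tau_i}(Y^i_{\tau_i})-w_{\tau_i}(\eta_i)\big)^\pm,\qquad\Pi=\Pi^++\Pi^-.
$$
An additive functional is evaluated piece by piece, so $R(\mathbf Y)=\sum_i\Delta_iR(Y^i)$. In comparisons with $\mathbf Y$, all functionals and integrals are taken over $(\tau_0,\tau_n]$. We call $\mathbf Y$ *$\delta$-close* to $Y$ if $\eta_0$ and all pieces stay within distance $\delta$ of $Y$.

By Lemma 3.3(1), every value function satisfies
$$
\mathbb E\big[U_{\tau_n}(\eta_n)+R(\mathbf Y)\big]\le U_{\tau_0}(\eta_0)+\mathbb E\sum_i\big(U_{\tau_i}(Y^i_{\tau_i})-U_{\tau_i}(\eta_i)\big).\tag{3.9}
$$
Taking $f=0$ and using (3.6), we get for broken martingales in $J'\Subset J$
$$
\mathbb E\,R(\mathbf Y)\le L\|R\|_J(1+\Pi).\tag{3.10}
$$

The next lemma takes the place of domination. A process that stays close to a martingale cannot be pushed in one direction only.

**Lemma 3.4.** *For each $\varepsilon>0$ there are $a,\delta>0$ with the following property. If $\mathbf Y$ is a broken martingale in $J_6$ that is $\delta$-close to some $Y\in\mathcal M(J_6)$, then $\Pi^\pm\le a\Pi^\mp+\varepsilon$.*

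*Proof.* Put $\xi=Y_T$ and $c=\operatorname{dist}(J_6,\partial I)$. Let $V$ be the value function on $\mathcal M(I)$ with $R=0$ and
$$
f(y)=(\xi-y)^+-\Lambda(y-\xi)^+,\qquad\Lambda\ge1.
$$
Suppose that $\mathcal E_t[\xi']=y$ and $|y-Y_t|\le2\delta$. On $\{E_tf(\xi')>0\}$ we have $E_t(\xi'-\xi)^+\le|I|/\Lambda$. Hence $\mathcal E_t[\xi\vee\xi']-y\le2\delta+\varpi(|I|/\Lambda)$ there, which bounds $E_t(\xi-\xi')^+$ by (3.2). Adjusting $\xi$ to the value $y$ gives a lower bound for $V$. Together,
$$
-\Lambda\varpi(2\delta)\le V_t(y)\le\varpi\big(2\delta+\varpi(|I|/\Lambda)\big).
$$
Given $\varepsilon'\le c/2$, choose first $\Lambda$ and then $\delta$ so that $|V_t(y)|\le\varepsilon'$. By right-continuity, this holds simultaneously for all $t$ and all $y\in J_6$ with $|y-Y_t|\le\delta$.

Also $V_t(I^-)\ge c$ and $V_t(I^+)\ge-\Lambda|I|$. By (3.6), the slopes of $V_t$ relative to $w_t$ between two such points lie in $[-L\Lambda,-1/L]$. Thus (3.9) yields
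$$
-\varepsilon'\le\varepsilon'-\Pi^+/L+L\Lambda\Pi^-.
$$
This is the first inequality. The second follows in the same way from $f(y)=(y-\xi)^+-\Lambda(\xi-y)^+$. ∎

An additive functional $G$ is *regular on $J$* if for each $\varepsilon>0$ there is $\delta>0$ such that
$$
\mathbb E\int|dG(\mathbf Y)-dG(Y)|\le\varepsilon(1+\Pi)\tag{3.11}
$$
whenever $Y\in\mathcal M(J)$ and $\mathbf Y$ is a $\delta$-close broken martingale in $J$.

Given a natural scale $u$, a martingale $Y$ and a broken martingale $\mathbf Y$, put
$$
D_i=u_{\tau_i}(\eta_i)-X_{\tau_i},\qquad e=\mathbb E\sum_i\big|E_{\tau_i}[D_{i+1}-D_i]\big|.
$$
The decompositions of $u(Y)$ and $u(Y^i)$ give
$$
u_{\tau_i}(Y^i_{\tau_i})-u_{\tau_i}(\eta_i)=E_{\tau_i}[D_{i+1}-D_i]+E_{\tau_i}\big[\Delta_iA(Y^i)-\Delta_iA(Y)\big].\tag{3.12}
$$

**Lemma 3.5.** *For each $\varepsilon>0$ there is $a_\varepsilon\ge1$ with the following property. If $u^G$ is a natural scale and $G$ is regular on $J_6$, then for some $\delta>0$,*
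$$
\mathbb EK(\mathbf Y)\le a_\varepsilon(\mathbb EK(Y)+e)+\varepsilon,\qquad\mathbb EK(Y)\le a_\varepsilon(\mathbb EK(\mathbf Y)+e)+\varepsilon
$$
*for all $Y\in\mathcal M(J_6)$ and all $\delta$-close $\mathbf Y$ in $J_6$. Only $\delta$ depends on $G$.*

*Proof.* Let $a$ belong to $\varepsilon'$ in Lemma 3.4, and let (3.11) hold with $\varepsilon''$. Put $\bar e=e+\varepsilon''(1+\Pi)$. Since $K$ is increasing, (3.8) and (3.12) give
$$
\Pi^-\le L(\mathbb EK(Y)+\bar e),\qquad\mathbb EK(\mathbf Y)\le\mathbb EK(Y)+L\Pi+\bar e.
$$
Lemma 3.4 then yields $\Pi\le(1+a)L(\mathbb EK(Y)+\bar e)+\varepsilon'$. The quantity $\Pi$ is finite, so for small $\varepsilon''$ the term $\varepsilon''\Pi$ can be absorbed. Choosing $\varepsilon'$ and then $\varepsilon''$ small proves the first inequality. For the second, start from $\Pi^+\le L(\mathbb EK(\mathbf Y)+\bar e)$. ∎

## 4. Representation, uniqueness and minimality

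The main result is the following.

**Theorem 4.1.** *Let $\mathcal E$ be a nonlinear expectation fulfilling (Uni), and let $M>0$. There are a scale $u$ on $[-M,M]$, a clock $C$ and a generator $g$ such that, for every $|\xi|\le M$:*

1. *Equation (1.2) has exactly one solution $(Y,Z)$ with $|Y|\le M$, and $Y_t=\mathcal E_t[\xi]$.*
2. *Every supersolution $(Y',Z')$ with continuous $Y'$ and $|Y'|\le M$ satisfies $Y'\ge Y$.*

*The generator is nonnegative except at almost surely finitely many times. Under (Mod) it is nonnegative everywhere.*

### 4.1. Elementary functionals

Let $u$ be a natural scale. An *elementary functional* for $u$ has the form
$$
G'(Y)=\sum_y\int\phi_y(Y_t)\,\gamma_y(t,Z_t)\,dC_t.\tag{4.1}
$$
The sum is finite, $Z$ is the control of $u(Y)$, $C$ is a clock, and the $\phi_y\ge0$ are Lipschitz. We require $\gamma_y\ge0$, that $E_\sigma\int_\sigma^T\gamma_y(t,0)\,dC_t$ be uniformly bounded, and that for some $\Lambda$ and all $\varepsilon>0$,
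$$
\gamma_y(t,z)\le(1+\varepsilon)\gamma_y(t,z')+(1+\varepsilon^{-1})\Lambda\lambda_t|z-z'|^2.\tag{4.2}
$$
By (2.1), $G'$ is an additive functional on $\mathcal M(I)$. Formula (4.1) also makes sense for any continuous $J_6$-valued $Y$ such that $u(Y)$ is a supermartingale.

**Lemma 4.2.** *Elementary functionals are regular on $J_6$. Moreover, (3.11) remains valid for the more general processes $Y$ just described.*

*Proof.* Let $\mathbf Z$ be the control of the pieces of $u(\mathbf Y)$. By (4.2) and (2.1), for every $\varepsilon>0$,
$$
\mathbb E\int|dG'(\mathbf Y)-dG'(Y)|\le c(\delta+\varepsilon)+c(1+\varepsilon^{-1})\,\mathbb E\int|\mathbf Z-Z|^2dt,\tag{4.3}
$$
where $c$ depends only on $G'$. The difference $u(\mathbf Y)-u(Y)$ is bounded by $L\varpi(\delta)$. Apply Itô's formula to its square on each piece and sum. The expected variation of its drift and pushes is at most $L(1+\Pi)$, by (2.1), (3.8) and (3.10). Hence
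$$
\mathbb E\int|\mathbf Z-Z|^2dt\le L\varpi(\delta)(1+\Pi).\tag{4.4}
$$
Insert this in (4.3). ∎

A natural scale may jump in time, so we need partitions that anticipate its jumps.

**Lemma 4.3.** *For a natural scale $u$, there is a sequence of finite partitions of $[0,T]$ by stopping times, with mesh tending to zero, such that for every $Y\in\mathcal M(J_6)$ the variables $N_i=X_{\tau_{i+1}}-E_{\tau_i}X_{\tau_{i+1}}$ satisfy*
$$
E\sum_i\Big|N_i-\int_{\tau_i}^{\tau_{i+1}}Z\,dW\Big|^2\to0.
$$

*Proof.* Exhaust the jumps of the processes $u_\cdot(y)$, $y\in J_6$ rational, by stopping times $\varsigma_j$ with disjoint graphs. Let $\varsigma_j^m$ announce $\varsigma_j$. Since $Y$ is continuous, $A(Y)$ jumps only at these times.

Form the $n$th partition from the dyadic points of order $n$ and from the times $\varsigma_j\wedge T$ and $\varsigma_j^m\wedge T$, $j\le n$. Take $m\ge n$ so large that the following holds with probability at least $1-1/n$: for all $j\le n$, either $\varsigma_j^m>T$, or $\varsigma_j^m$ and $\varsigma_j$ are consecutive partition points.

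We must show that $q(A(Y))\to0$ for the seminorm
$$
q(F)^2=E\sum_i|\Delta_iF-E_{\tau_i}\Delta_iF|^2.
$$
For increasing $F$ we have $q(F)^2\le E\sum_i(\Delta_iF)^2\le\|F_T\|_2^2$. Thus $q(F)\to0$ for continuous $F$, and it remains to treat a single jump $F=\zeta1_{[\varsigma_j,T]}$. Compare $\Delta_iF$ with the $\mathcal F_{\tau_i}$-measurable variable
$$
E_{\varsigma_j^m}[\zeta]\,1_{\{\tau_i=\varsigma_j^m<\tau_{i+1}\}}.
$$
The total squared error tends to zero, because $E_{\varsigma_j^m}[\zeta]\to\zeta$ in $L^2$. ∎

### 4.2. Averaging over translates

A *translate* of $Y$ is a broken martingale along one of these partitions for which $D_i\equiv h$ is a constant. Translates have $e=0$. So do their restrictions to the steps between two stopping times taking values in the partition.

**Proposition 4.4.** *Let $u=u^G$ be a natural scale and $J\Subset J'\subset J_6$. Let $R$ be either $A$, or $A-G$ with $G$ regular on $J_6$. Suppose there are $a,b,b_0,\delta>0$ such that, for $Y\in\mathcal M(J)$ and $\delta$-close $\mathbf Y$ in $J'$,*
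$$
\mathbb ER(\mathbf Y)\le b_0\ \text{ if }e=0,\qquad\mathbb ER(Y)\le a(\mathbb ER(\mathbf Y)+e)+b.\tag{4.5}
$$
*Then for each $\rho\in(0,1]$ there is an elementary functional $G'$ for $u$ such that, for all $Y\in\mathcal M(J)$:*

*(a) If $H\ge0$ is bounded, continuous and adapted with $H_0=0$, then*
$$
E\int H\,dG'(Y)\le(1+\rho)\limsup_n\ \sup_{\mathbf Y}\ E\sum_iH_{\tau_i}\Delta_iR(Y^i).
$$
*The supremum runs over the $\delta$-close translates in $J'$ along the $n$th partition.*

*(b) For every stopping time $\sigma$,*
$$
E_\sigma R_{\sigma,T}(Y)\le(1+\rho)a\,E_\sigma G'_{\sigma,T}(Y)+b+\rho.
$$

*Proof.* *Step 1. Parameters.* Put $\alpha=\rho/4$. Choose $k\in(0,1]$ such that $u_t(J)+[-2k,2k]\subset u_t(J')$. By (3.4), (3.5), (3.8) and Jensen's inequality, we may take $k$ so small that, for $\eta\in\mathcal X_\tau(J')$ and $t\le\tau$,
$$
E_t|u_\tau(\eta)-X_\tau|\le2k\quad\Longrightarrow\quad|\mathcal E_t[\eta]-Y_t|\le\delta.\tag{4.6}
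$$
For $y\in J$, put $c_i(y)=E_{\tau_i}u_{\tau_{i+1}}(y)$. In the same way, choose $r>0$ such that
$$
|Y_{\tau_i}-y|\le r,\quad E_{\tau_i}|\Delta_iY|\le r\quad\Longrightarrow\quad|E_{\tau_i}X_{\tau_{i+1}}-c_i(y)|\le\alpha k.\tag{4.7}
$$
Let $(\phi_y)$ be a finite Lipschitz partition of unity on $J$, with centers $y\in J$ and $\phi_y=0$ outside $(y-r,y+r)$. The constant $\Lambda$ below is fixed in Step 5.

*Step 2. A discrete generator.* For $x\in L^2_{\tau_{i+1}}$, let $[x]$ be the $J'$-valued claim whose image under $u_{\tau_{i+1}}$ is nearest to $x$. Put
$$
\kappa_i(x)=E_{\tau_i}\big[\Delta_iR(\mathcal E_\cdot[\,[x]\,])\big]\ge0.
$$
This operator is local, and it is uniformly continuous for the supremum norm. For $A$ this follows from $E_{\tau_i}\Delta_iA=X_{\tau_i}-E_{\tau_i}X_{\tau_{i+1}}$, and for $G$ from regularity. Thus $h\mapsto\kappa_i(x+h)$ has a continuous version into which $\mathcal F_{\tau_i}$-measurable $h$ may be substituted.

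For bounded $\mathcal F_{\tau_i}$-measurable $z$, define
$$
\gamma_i(y,z)=\operatorname*{ess\,inf}_N\Big\{\frac1{2k}\int_{-k}^k\kappa_i(c_i(y)+N+h)\,dh+\Lambda E_{\tau_i}|N-z\Delta_iW|^2\Big\},\tag{4.8}
$$
where $N\in L^2_{\tau_{i+1}}$ and $E_{\tau_i}N=0$. The family in braces is directed downwards. Young's inequality gives
$$
\gamma_i(y,z)\le(1+\varepsilon)\gamma_i(y,z')+(1+\varepsilon^{-1})\Lambda|z-z'|^2E_{\tau_i}[\tau_{i+1}-\tau_i].\tag{4.9}
$$
Take $N=N_i$ for the constant martingale $y$. By (4.5), (4.6) and (2.1),
$$
E_{\tau_j}\sum_{i\ge j}\gamma_i(y,0)\le b_0+L\Lambda.
$$
Consequently $\sum_i\gamma_i(y,z)$ is bounded in $L^2$, uniformly over the partitions and over bounded sets of $z$.

*Step 3. Passage to the limit.* Pass to a subsequence along which, for every center $y$ and rational $z$, the increasing process $\sum_{\tau_{i+1}\le t}\gamma_i(y,z)$ converges weakly in $L^2(P\otimes dt)$ and its terminal value converges weakly in $L^2$. The limit has an adapted càdlàg increasing version $F^{y,z}$.

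For bounded continuous adapted $H$ with $H_0=0$, we have
$$
E\sum_iH_{\tau_i}\gamma_i(y,z)\to E\int H\,dF^{y,z}.
$$
This follows by approximating $H$ with piecewise linear processes and integrating by parts. In particular, $E_\sigma F^{y,0}_{\sigma,T}\le b_0+L\Lambda$. Inequality (4.9) passes to the limit measures, with $dt$ in the last term.

Let $C_t=t+\sum_yF^{y,0}_{0,t}$. The densities $\gamma_y(t,z)=dF^{y,z}/dC$ satisfy (4.2) and extend continuously to all $z$. Define $G'$ by (4.1). A fine partition of unity in $z$, combined with (4.9), gives for bounded continuous adapted $\hat Z$
$$
E\sum_iH_{\tau_i}\sum_y\phi_y(Y_{\tau_i})\gamma_i(y,\hat Z_{\tau_i})\to E\int H\sum_y\phi_y(Y)\gamma_y(\hat Z)\,dC.\tag{4.10}
$$

Below, $o(1)$ denotes terms that vanish when first $n\to\infty$ and then $\hat Z\to Z$ in $L^2(P\otimes dt)$. By (4.2), the left side of (4.10) equals $E\int H\,dG'(Y)+o(1)$. By Lemma 4.3,
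$$
E\sum_i|N_i-\hat Z_{\tau_i}\Delta_iW|^2=o(1).\tag{4.11}
$$

*Step 4. Proof of (a).* Since $Y$ is continuous, Doob's inequality gives $\max_iE_{\tau_i}|\Delta_iY|\to0$ in probability. By the $L^2$-bound of Step 2, steps with $E_{\tau_i}|\Delta_iY|>r$ do not contribute to the limit (4.10).

On the other steps, take $N=N_i$ in (4.8). If $\phi_y(Y_{\tau_i})>0$, then (4.7) gives
$$
\gamma_i(y,\hat Z_{\tau_i})\le\frac1{2k}\int_{|h|\le(1+\alpha)k}\kappa_i(X_{\tau_{i+1}}+h)\,dh+\Lambda E_{\tau_i}|N_i-\hat Z_{\tau_i}\Delta_iW|^2.
$$
By (4.6), the integrand comes from $\delta$-close translates. Together with (4.11), this proves (a).

*Step 5. Proof of (b).* Fix $B\in\mathcal F_\sigma$ with $P[B]>0$, and write $\hat E=E[\,\cdot\mid B]$. For $s>0$, let
$$
H_t=1_B\min\{(t-\sigma)^+/s,\,1\}.
$$
Using (a) and (4.5), and letting $s\downarrow0$, gives $\hat EG'_{\sigma,T}(Y)\le2b_0$. This bound does not depend on $\Lambda$.

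Now fix $s$, and let $\sigma'$ be the first partition time not less than $(\sigma+s)\wedge T$. On each step after $\sigma'$, choose a center $y_i$ that minimizes $\gamma_i(y,\hat Z_{\tau_i})$ among those with $\phi_y(Y_{\tau_i})>0$. Choose a nearly optimal $N_i'$ in (4.8). By (4.10), with sums over these steps,
$$
\hat E\sum_i\Big(\frac1{2k}\int_{-k}^k\kappa_i(c_i(y_i)+N_i'+h)\,dh+\Lambda|N_i'-\hat Z_{\tau_i}\Delta_iW|^2\Big)\le\hat EG'_{\sigma,T}(Y)+o(1).\tag{4.12}
$$
Let $D'_j=\sum_{i<j}(N_i'-N_i)$, a martingale that starts at time $\sigma'$. Define the continuous martingale
$$
Q_t=\frac{E_t\max_j|D_j'|}{\alpha k}+\frac{E_t\max_j|\Delta_jY|}{r},
$$
and put $\zeta=\inf\{t\ge\sigma':Q_t\ge1\}$. By (4.11), (4.12) and Doob's inequalities,
$$
P[\zeta\le T\mid B]\le\beta+o(1),\qquad\beta:=\frac{2}{\alpha k}\sqrt{2b_0/\Lambda}.
$$

For $|h|\le(1-2\alpha)k$, consider the broken martingale with claims $[X_{\tau_i}+D_i'+h]$. Start it at $\sigma'$, stop it at $\zeta\wedge T$, and call the result $\mathbf Y^h$. It is $\delta$-close to $Y$ by (4.6).

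Its differences $D_i$ equal $D_i'+h$, except on the step that contains $\zeta$ in its interior. On that step the discrepancy has $\mathcal F_\zeta$-conditional mean at most $L$ in absolute value. Hence $\hat Ee\le L\beta+o(1)$.

On $\{\sigma'\le\tau_i<\zeta\}$, (4.7) shows that
$$
X_{\tau_{i+1}}+D'_{i+1}+h=c_i(y_i)+N_i'+h+o_i,
$$
where $o_i$ is $\mathcal F_{\tau_i}$-measurable, independent of $h$, and $|o_i|\le2\alpha k$. Averaging over $h$ and using (4.12), we find an $h$ with
$$
\hat ER(\mathbf Y^h)\le(1-2\alpha)^{-1}\hat EG'_{\sigma,T}(Y)+o(1).
$$
Apply the second inequality in (4.5) to $\mathbf Y^h$. The part of $R(Y)$ after $\zeta$ has mean at most $L\beta+o(1)$. Therefore
$$
\hat ER_{\sigma',T}(Y)\le(1+\rho)a\,\hat EG'_{\sigma,T}(Y)+b+L(1+a)\beta+o(1).
$$
Fix $\Lambda$ so that $L(1+a)\beta\le\rho$. Pass to the limit and let $s\downarrow0$. Since $B$ was arbitrary, (b) follows. ∎

### 4.3. Construction of the scale and the generator

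**Proposition 4.5.** *Assume (Mod). There are a natural scale $u$, a clock $C$ and a generator $g\ge0$ such that:*

1. *Every $Y\in\mathcal M(J_0)$ solves (1.2).*
2. *For all $t$, all $y\in J_0$ and all $z$,*
$$
u_{t-}(y)-u_t(y)=g_t(y,z)\,(C_t-C_{t-}).\tag{4.13}
$$
3. *If $Y$ is continuous, $J_0$-valued and satisfies (3.1) on $[\sigma,\tau]$, then $Y_\sigma\ge\mathcal E_\sigma[Y_\tau]$. If (3.1) holds with equality, then $Y_\sigma=\mathcal E_\sigma[Y_\tau]$.*

*Proof.* *Step 1. One improvement.* Let $u^G$ be a natural scale, where $G$ is a finite sum of elementary functionals for possibly different natural scales. Then $G$ is regular by Lemma 4.2.

Fix $\varepsilon,\varepsilon'\in(0,1]$, and take $\delta$ so that Lemma 3.5 holds for both. Proposition 4.4 applies with $R=K$, $J=J_5$, $J'=J_6$, $a=a_{\varepsilon'}$ and $b=\rho=\varepsilon'$. Multiply the resulting $\phi_y$ by a Lipschitz cutoff in $[0,1]$ that equals one on $J_3$ and vanishes outside the interior of $J_4$. We obtain an elementary $G'$ with
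$$
E_\sigma G'_{\sigma,\tau}(Y)\le2a_\varepsilon E_\sigma K_{\sigma,\tau}(Y)+2\varepsilon,\qquad Y\in\mathcal M(J_5),\tag{4.14}
$$
$$
E_\sigma K_{\sigma,T}(Y)\le2a_{\varepsilon'}E_\sigma G'_{\sigma,T}(Y)+2\varepsilon',\qquad Y\in\mathcal M(J_3).\tag{4.15}
$$
Here (4.15) is part (b). For (4.14), use part (a) with $H$ equal to $1_B$, $B\in\mathcal F_\sigma$, times a trapezoid that vanishes outside $(\sigma,\tau+s)$ and equals one on $[\sigma+s,\tau]$. Apply Lemma 3.5 to the restricted translates and let $s\downarrow0$.

Now let $Y\in\mathcal M(I)$. After time $t$, the process $G'(Y)$ increases only during the excursions that start in $J_4$ and end at $\partial J_5$ or at time $T$. On each of them $Y$ coincides with an element of $\mathcal M(J_5)$, so (4.14) applies.

From $J_5^\pm$, the conditional probability of returning to $J_4$ is at most $1/2$, by (3.2), (3.7) and Markov's inequality. The expected number of excursions is thus at most two. With $\vartheta=1/(2a_\varepsilon)$, this gives
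$$
E_t[\vartheta G'_{t,T}(Y)-K_{t,T}(Y)]\le4\vartheta\varepsilon.
$$
Since $E_t[Y_T+G_{t,T}(Y)]=u_t^G(Y_t)-E_tK_{t,T}(Y)$, we conclude that
$$
u^G\le u^{G+\vartheta G'}\le u^G+4\vartheta\varepsilon.\tag{4.16}
$$

*Step 2. Making the residual small.* Suppose that $u^G\le v+\varepsilon_0-\varepsilon'$. Put
$$
\nu=a_{\varepsilon'}/\varepsilon',\qquad\varepsilon=\frac{\varepsilon'}{4(\nu+1)}.
$$
Repeat Step 1 with these values $m$ times, where $\nu\le m\vartheta\le\nu+1$. It is essential here that $\vartheta$ does not depend on $G$. Denote the successive functionals and residuals by $G^j$ and $K^j$.

By (4.16), the scale rises by at most $\varepsilon'$ in total. So all these scales are natural, and $E_\sigma K^m_{\sigma,T}\le E_\sigma K^j_{\sigma,T}+\varepsilon'$ for $j\le m$. Average (4.15) over $j<m$. On $\mathcal M(J_3)$ this yields
$$
E_\sigma K^m_{\sigma,T}\le\frac{2a_{\varepsilon'}}{m\vartheta}E_\sigma G^m_{\sigma,T}+3\varepsilon'\le(4|I|+3)\varepsilon'.
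$$

*Step 3. The limiting scale.* Start from $G=0$ and apply Step 2 successively with $\varepsilon'=2^{-n}\varepsilon_0$, $n\ge1$. We obtain regular functionals $G_n$ increasing to an additive functional $G_\infty$. The scales $u^{G_n}$ increase uniformly to the natural scale $u=u^{G_\infty}$. From now on $A$ and $Z$ refer to $u$. By Step 2,
$$
\|A-G_n\|_{J_3}\le L2^{-n}.
$$
Apply (3.10) to the additive functional $A-G_n$. Since $G_n$ is regular, it follows that $A$ is regular on $J_2$.

*Step 4. The generator.* Let $\varepsilon$ be small, and take $\delta$ from (3.11) for $A$ on $J_2$. By (3.12), $\Pi\le L(e+\varepsilon(1+\Pi))$. Absorbing $\Pi$ gives
$$
\mathbb E\int|dA(\mathbf Y)-dA(Y)|\le2\varepsilon+e.
$$
So Proposition 4.4 applies with $R=A$, $J=J_1$, $J'=J_2$, $a=1$, $b=2\varepsilon$ and $\rho=\varepsilon$.

Let $H$ be continuous, adapted and $[0,1]$-valued, and suppose that it vanishes on $[0,\sigma]$ and outside $B\in\mathcal F_\sigma$. Part (a) gives
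$$
E\int H\,(dG'-dA)\le L\varepsilon P[B].
$$
Continuous adapted processes generate the predictable $\sigma$-field, so $E_\sigma\int_\sigma^T(dG'-dA)^+\le L\varepsilon$. Together with part (b), this bounds the total variation. Hence there are elementary functionals $\Gamma^k$, *all for the scale $u$*, such that
$$
E_\sigma\int_\sigma^T|d\Gamma^k(Y)-dA(Y)|\le2^{-k},\qquad Y\in\mathcal M(J_1).\tag{4.17}
$$

Choose a clock $C$ dominating their countably many clocks, and write $\Gamma^k(Y)=\int g^k(Y,Z)\,dC$. Let $g=\lim_kg^k$ where this limit exists and is finite, and $g=0$ elsewhere. Since the errors in (4.17) are summable, $A(Y)=\int g(Y,Z)\,dC$. This proves (1).

At a stopping time $\varsigma$, every $y\in\mathcal X_\varsigma(J_0)$ is the value of the continuous martingale $\mathcal E_\cdot[y]$. So (4.13) holds almost surely at $(\varsigma,y)$. We may therefore redefine $g$ at the atoms of $C$ by (4.13), without changing its integral along any adapted process. This proves (2).

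*Step 5. Verification.* Let $(Y,Z)$ be as in (3). Write
$$
du(Y)=-dA^Y-dS+Z\,dW,\qquad A^Y=\int g(Y,Z)\,dC,
$$
with $S$ increasing. As $u(Y)$ is bounded and $g\ge0$, it is a supermartingale and (2.1) applies.

Put $\tau_0=\sigma$ and $\tau_{i+1}=\inf\{t>\tau_i:|Y_t-Y_{\tau_i}|\ge\delta\}\wedge\tau$. Let $\mathbf Y$ be the broken martingale with claims $\eta_i=Y_{\tau_i}$, $i\le n$. By (Mon) and (Pro), it is $2\delta$-close to $Y$. Its pushes, measured in the scale $u$, are
$$
E_{\tau_i}\big[\Delta_iA(Y^i)-\Delta_iA^Y-\Delta_iS\big].\tag{4.18}
$$
By (3.10), (4.17) and Lemma 4.2,
$$
\mathbb E\int|dA(\mathbf Y)-d\Gamma^k(Y)|\le\big(L2^{-k}+o(1)\big)(1+\Pi),\tag{4.19}
$$
where now $o(1)\to0$ as $\delta\to0$ for fixed $k$, uniformly in $n$.

Fix one large $k$. Since $\mathbb E\Gamma^k(Y)$ is bounded, (4.18) and (4.19) show that $\Pi$ is bounded uniformly in $n$ and in small $\delta$. Comparing (4.19) for consecutive values of $k$ then gives
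$$
\mathbb E\int_\sigma^\tau|d\Gamma^{k+1}(Y)-d\Gamma^k(Y)|\le c\,2^{-k}
$$
for a constant $c$. Hence $g^k(Y,Z)\to g(Y,Z)$, and $\Gamma^k(Y)\to A^Y$ in variation. Returning to (4.18) and (4.19), we find that $\Pi^+\to0$ as $\delta\to0$, uniformly in $n$. If $S=0$, then also $\Pi^-\to0$.

Put $\xi=Y_\tau$, and let $V$ be the value function on $\mathcal M(I)$ with $R=0$ and $f(y)=-(\xi-y)^+$. It is increasing in $y$, and $V_\tau(\xi)=0$. By (3.2),
$$
V_\sigma(y)\le-\varpi^{-1}\big((\mathcal E_\sigma[\xi]-y)^+\big).
$$
Since $\tau_n=\tau$ eventually, (3.9) and (3.6) give $0\le V_\sigma(Y_\sigma)+L\sup_n\Pi^+$. Letting $\delta\to0$ proves $Y_\sigma\ge\mathcal E_\sigma[\xi]$. If $S=0$, the choice $f(y)=-(y-\xi)^+$ gives the reverse inequality. ∎

### 4.4. The general case

*Proof of Theorem 4.1.* Take $\theta_n$ from Lemma 3.1, and put $T_0=0$ and $T_n=\theta_n\wedge T$. Under (Mod) we simply take $T_1=T$. Define
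$$
\mathcal E^n_t[\xi]=\mathcal E_t\big[E_{t\vee T_n}[\xi]\big].
$$
Before $T_n$ this is $\mathcal E_t[E_{T_n}[\xi]]$, and from $T_n$ on it is $E_t[\xi]$. By Lemma 3.2, $\mathcal E^n$ is a nonlinear expectation that fulfills (Mod) with $\varpi_n$. It agrees with $\mathcal E$ on $\mathcal F_{T_n}$-measurable claims. Let $(u^n,C^n,g^n)$ be given by Proposition 4.5.

Set $u=u^n$ on $[T_{n-1},T_n)$ and $u_T(y)=y$. Set $dC=dC^n$ and $g=g^n$ on $(T_{n-1},T_n)$. Give $C$ a unit atom at each distinct time $T_n>0$, and define $g$ there by (4.13). There are almost surely finitely many such times, and (4.13) now holds everywhere. Under (Mod), the value of $g$ at $T$ is nonnegative by Proposition 4.5(2).

The process $\mathcal E_\cdot[\xi]$ solves (1.2) between the times $T_n$, by Proposition 4.5(1). It solves (1.2) at these times by its continuity and (4.13).

Conversely, any solution satisfies $u_{t-}(Y_{t-})=u_{t-}(Y_t)$ by (4.13), so $Y$ is continuous. A continuous supersolution satisfies (3.1) for $(u^n,C^n,g^n)$ on $[T_{n-1},T_n]$. At the right endpoint this follows from (4.13) for $u^n$.

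Proposition 4.5(3), (Tc) and induction give $Y_{t\wedge T_n}\ge\mathcal E_t[Y_{T_n}]$, with equality for solutions. Let $n\to\infty$ and use (3.3). Finally, $Z$ is determined by the martingale part of $u(Y)$. ∎

### 4.5. Evaluations and examples

The theorem extends to Peng's dynamic evaluations [13], which need not preserve constants.

**Corollary 4.6.** *Let $\mathcal E_{s,t}:L^\infty_t\to L^\infty_s$ be monotone and local, with $\mathcal E_{t,t}=\mathrm{id}$ and $\mathcal E_{r,s}\mathcal E_{s,t}=\mathcal E_{r,t}$. Suppose that each $\mathcal E_{0,t}$ satisfies (1.1). Then, for $|\xi|\le M$,*
$$
\mathcal E_{t,T}[\xi]=\Phi_t(Y_t),
$$
*where $\Phi_t$ is the restriction of $\mathcal E_{t,T}$ to $L_t^\infty$ and $Y$ is the unique solution of an equation (1.2) as in Theorem 4.1.*

*Proof.* Applying (1.1) to $\mathcal E_{0,T}=\mathcal E_{0,t}\mathcal E_{t,T}$ and to $\mathcal E_{0,t}$ shows that the local operator $\Phi_t$ is strictly increasing and continuous along bounded monotone sequences. Hence there is a unique $\mathcal E_t[\xi]\in L^\infty_t$ with $\Phi_t(\mathcal E_t[\xi])=\mathcal E_{t,T}[\xi]$. These operators form a nonlinear expectation. It fulfills (Uni), because $\Phi_0$ is continuous and strictly increasing. ∎

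**Example 4.7.** Let $f$ be an increasing homeomorphism of $\mathbb R$ with $f'=0$ almost everywhere.

(1) The expectation $\mathcal E^f_t[\xi]=f(E_t[f^{-1}(\xi)])$ fulfills (Uni). Bounded stopped versions of $f(W^1)$ are among its martingales. But $f(W^1)$ is a semimartingale only if $f$ is a difference of convex functions [3]. So the scale cannot be omitted.

(2) Use $\mathcal E^f$ on $[T/2,T]$ and the linear expectation on $[0,T/2]$. The resulting expectation fulfills (Mod). In a representation with $g\ge0$, the process $u(Y)$ is a supermartingale for every $\mathcal E$-martingale $Y$ in the given range. Two-point lotteries then show that $u_t$ is concave for $t<T/2$ and that $u_t\circ f$ is concave for $T/2\le t<T$.

If the clock were continuous, both $u_{T/2}$ and $u_{T/2}\circ f$ would be concave and strictly increasing. Then $f$ would be Lipschitz on some interval, which is impossible. So for nonnegative generators the clock cannot be replaced by $dt$.
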